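\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\def\HH{\mathcal H}\def\KK{\mathcal K}\def\LL{\mathcal L}\def\DD{\mathcal D}
\def\JJ{\mathcal J}\def\RR{\mathcal R}\def\NN{\mathcal N}\def\ZZ{\mathcal Z}
\def\1{\mathbf 1}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\six}{si}
\def\hsi{\widehat{\mathrm{si}}}
\def\siL{\overleftarrow{\mathrm{si}}}\def\siR{\overrightarrow{\mathrm{si}}}

\title{Schur functions and symmetry indices of quantum walks without a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

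\begin{document}
\maketitle

\begin{abstract}
Cedzich, Geib, Gr\"unbaum, Vel\'azquez, Werner and Werner showed that the symmetry indices of an essentially gapped quantum walk are those of a matrix Schur function evaluated at $\pm1$. We remove the gap hypothesis for all ten symmetry types, by restricting the boundary value to the vectors on which the angular derivative is finite. We also find exactly when the original formula holds for a walk and all its local perturbations. This happens if and only if the index is a homotopy invariant of those perturbations, and if and only if the Fredholm alternative holds for local sources. When this condition fails, a chiral walk still has a half-integer index, which is given by a Schur formula and obeys the bulk-edge correspondence. The restricted boundary values are complete homotopy invariants for deformations that keep the delay times continuous. As an application we classify all chiral split-step walks with coins of any size, including strongly disordered and critical ones.
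\end{abstract}

\section{Introduction}

A quantum walk $W$ with discrete symmetries can bind states at the eigenvalues $\pm1$ for topological reasons. Such states are counted by symmetry indices, which classify the one-dimensional walks whose essential spectrum avoids $\pm1$ \cite{long}. Cedzich et al.\ \cite{Schur} reduced the computation of these indices to linear algebra. If $f$ is the Schur function of a finite-dimensional, symmetry invariant, cyclic subspace, their main result \cite[Thm.~IV.5]{Schur} reads
\begin{equation}\label{eq:old}
 \six_\pm(W)=\six_\pm(f(\pm1)).
\end{equation}
Its proof uses the essential gaps to continue $f$ analytically through $\pm1$.

There are no such gaps at strong disorder or at a phase transition, and yet topological effects are known in both regimes. Reflection matrices have been used to assign invariants to disordered wires and walks \cite{FHAB,TAD,RA}. Graf and Shapiro \cite{GS} proved the bulk-edge correspondence for nearest-neighbour chiral Hamiltonians with a mobility gap, and expressed the index through the Lyapunov exponents when none of them vanishes. Edge modes and half-integer invariants of critical systems appear in \cite{VJP,Ver,Duque,Cardoso}. For gapless walks, the closest rigorous result is that of Matsuzawa et al.\ \cite{Witten}. They computed a half-integer Witten index for split-step walks with $2\times2$ coins that converge summably at $\pm\infty$.

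Each of these works treats a particular kind of gapless system. Here we ask what remains of \eqref{eq:old} for an arbitrary symmetric unitary. The gap hypothesis cannot simply be deleted: there is a split-step walk for which $f(1)$ exists as a radial limit, is unitary, and has the wrong index (Sect.~\ref{ss:counter}). The right object is the partial isometry $f[\pm1]$ obtained by keeping the boundary value only on vectors with finite angular derivative. We prove the following.

\begin{itemize}
\item The identity $\six_\pm(W)=\six_\pm(f[\pm1])$ holds for every symmetry type with no spectral assumption (Theorem~\ref{thm:main}). Under an essential gap it is \eqref{eq:old}.
\item For each non-trivial symmetry type, \eqref{eq:old} holds for $W$ and all its local perturbations if and only if $(W\mp\1)\psi=\phi$ is solvable for every local $\phi$ orthogonal to $\ker(W\mp\1)$. Otherwise $\six_\pm$ is not a homotopy invariant (Theorem~\ref{thm:sharp}).
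\item For the types with an integer index, the failure of this solvability gives a half-integer correction which restores invariance (Theorem~\ref{thm:half}). Left and right indices and the bulk-edge correspondence then extend to gapless local walks (Theorem~\ref{thm:LR}, Corollary~\ref{cor:be}).
\item The map $f\mapsto(f[1],f[-1])$ is a homotopy equivalence, for a topology in which a diverging delay time marks a phase transition (Theorem~\ref{thm:complete}). Split-step walks with $2d\times2d$ coins therefore fall into exactly $\binom{d+2}{2}^4$ classes (Theorem~\ref{thm:ss}).
\end{itemize}

The analytic input is the classical Julia--Carath\'eodory theorem, treated by the Hilbert space method of \cite{Sarason,AMY}. The solvability condition is a relative of the Simon--Wolff criterion \cite{SW}, imposed at a single point. Half-integer corrections due to resonances are familiar from the Witten index \cite{BGGSS}, and the idea of building localization bounds into the topology appears in \cite{Shapiro}. Our completeness results concern the delay topology only. We make no completeness claim for the norm topology.

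The paper is organized as follows. Sect.~\ref{sec:sym} fixes the setting, and Sect.~\ref{sec:schur} describes the boundary values $f[\pm1]$. Sect.~\ref{sec:rep} and~\ref{sec:dec} give the Schur representation of the indices, and Sect.~\ref{sec:complete} proves completeness. Sect.~\ref{sec:ss} classifies split-step walks, and Sect.~\ref{sec:ex} contains further examples.

\section{Symmetry indices of quantum walks}\label{sec:sym}

We use the setting of \cite{long,Schur} without its gap condition. The Hilbert space $\HH=\bigoplus_x\HH_x$ is a countable sum of finite-dimensional {\bf cells}, with projections $P_x$. The lattice is arbitrary until Sect.~\ref{sec:dec}. Throughout, $\lambda\in\{1,-1\}$.

A {\bf symmetry type} specifies none, one or all three of the following operators: antiunitaries $\eta,\tau$ with squares $\pm\1$, and a unitary $\gamma$. If all three are present, they commute and $\gamma=\eta\tau$. If $\gamma$ is alone, then $\gamma^2=\1$. We call a bounded operator $X$ {\bf symmetric} if
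\[
 \eta X\eta^*=X,\qquad \tau X\tau^*=X^*,\qquad \gamma X\gamma^*=X^*
\]
for the symmetries that are present. A subspace is {\bf invariant} if the symmetries preserve it. The {\bf symmetry index} of a finite-dimensional invariant subspace $\KK$ is
\[
 \six(\KK)=\begin{cases}
 \dim\KK \bmod 2 & \text{type I: $\eta$ alone, } \eta^2=\1,\\
 \dim\KK \bmod 4 & \text{type II: all three, } \eta^2=\1,\ \tau^2=-\1,\\
 \tr(\gamma|_\KK) & \text{type III: $\gamma$ present, } \gamma^2=\1,\\
 0 & \text{otherwise.}
 \end{cases}
\]
It is additive, and it is preserved by linear bijections that intertwine the symmetries. The cells are assumed to be invariant with index zero. We write $\six_\lambda(X)=\six(\ker(X-\lambda))$ whenever this kernel is finite-dimensional and invariant. For a symmetric unitary $W$ we put $\HH^\lambda=\ker(W-\lambda)$. Both $\HH^\lambda$ and $\ran(W-\lambda)$ are invariant, because $W^*-\lambda=-\lambda(W-\lambda)W^*$.

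The next lemma collects standard finite-dimensional facts (cf.\ \cite{long}).

\begin{lem}\label{lem:fin}
Let $U,U'$ be symmetric unitaries on a finite-dimensional invariant space $\KK$. Then $\six_\pm(U)$ is locally constant in $U$. In types I and II we have, modulo $2$ and $4$ respectively,
\begin{equation}\label{eq:pair}
 \six_+(U)+\six_-(U')+\six(\KK)=\dim\ker(U+U').
\end{equation}
\end{lem}

\begin{proof}
In type III, $\six_\pm(U)=\frac12\tr\gamma(\1\pm U)$, since $\gamma$ exchanges the eigenspaces of conjugate eigenvalues. This is continuous in $U$.

In types I and II choose an orthonormal basis fixed by $\eta$. Then $U$ is real, and in type II the matrix $\gamma U$ is real and antisymmetric. Put $p(U)=\det U$ in type I and $p(U)=\Pf(\gamma U)$ in type II, so that $p(U)=\pm1$. We claim that $p(U)=p(U')$ if and only if $\dim\ker(U+U')$ vanishes modulo $2$, respectively $4$.

For determinants, $\det(U^*U')=(-1)^{\dim\ker(U+U')}$. For Pfaffians, $I=\gamma U$ and $I'=\gamma U'$ square to $-\1$, so both preserve $N=\ker(I+I')$. On $N$ we have $I'=-I$. On $N^\perp$ the segment from $I$ to $I'$ consists of invertible antisymmetric matrices. Hence $\Pf I'=(-1)^{(\dim N)/2}\Pf I$, which proves the claim.

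The claim for the pairs $(U,\mp\1)$ gives local constancy. For the pairs $(U,-\1)$, $(-\1,\1)$, $(\1,U')$ and $(U,U')$ together, it gives \eqref{eq:pair}.
\end{proof}

\section{Boundary values of Schur functions}\label{sec:schur}

A {\bf Schur function} is an analytic function on the unit disk whose values are contractions. Let $W$ be unitary, let $P$ be the projection onto a closed subspace $\HH_C$, and put $Q=\1-P$. The {\bf Schur function of} $\HH_C$ is $f(z)=P(W-zQ)^{-1}P$, acting on $\HH_C$. Every Schur function arises in this way \cite{GV}.

Write $T=QW^*Q$, acting on $\HH_C^\perp$. For $v\in\HH_C$, the vectors $f(z)v\in\HH_C$ and $\xi(z)=(\1-zT)^{-1}QW^*v\in\HH_C^\perp$ form the unique solution of
\begin{equation}\label{eq:z}
 W\bigl(f(z)v+\xi(z)\bigr)=v+z\,\xi(z).
\end{equation}
We define the {\bf delay} of $v$ and the {\bf Julia subspace} by
\[
 D_\lambda(v)=\liminf_{r\uparrow1}\frac{\|v\|^2-\|f(r\lambda)v\|^2}{1-r^2},
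 \qquad
 \JJ_\lambda=\{v\in\HH_C: D_\lambda(v)<\infty\}.
\]
Both depend on $f$ alone. The following version of the Julia--Carath\'eodory theorem says that $\JJ_\lambda$ is the set on which \eqref{eq:z} remains solvable at $z=\lambda$. We include the proof, which follows the method of \cite{Sarason,AMY}.

\begin{prop}\label{prop:JC}
For $u,v\in\HH_C$ the following are equivalent:
\begin{itemize}
\item[(a)] $v\in\JJ_\lambda$, and $f(r\lambda)v\to u$ as $r\uparrow1$.
\item[(b)] $W(u+\xi)=v+\lambda\xi$ for some $\xi\in\HH_C^\perp$.
\item[(c)] $\|u\|=\|v\|$ and $\|v\|^2-\re\langle u,f(r\lambda)v\rangle=O(1-r)$.
\end{itemize}
Every $v\in\JJ_\lambda$ admits such a $u$. In that case $D_\lambda(v)$ is the minimum of $\|\xi\|^2$ in (b), and
\begin{equation}\label{eq:delay}
 \left|\frac{\|v\|^2-\langle u,f(r\lambda)v\rangle}{1-r}\right|\le2D_\lambda(v),
 \qquad
 \lim_{r\uparrow1}\frac{\|v\|^2-\langle u,f(r\lambda)v\rangle}{1-r}=D_\lambda(v).
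\end{equation}
\end{prop}

\begin{proof}
Taking norms in \eqref{eq:z} gives $\|v\|^2-\|f(z)v\|^2=(1-|z|^2)\|\xi(z)\|^2$. So if $v\in\JJ_\lambda$, then $\xi(r_n\lambda)$ is bounded along some sequence $r_n\uparrow1$. Weak limits in \eqref{eq:z} give (b) for some $u$.

Assume (b) and put $S=\lambda T$, so that $(\1-S)\xi=QW^*v$. Since $W$ is unitary and $S$ is a contraction,
\begin{equation}\label{eq:dark}
 \ker(\1-S)=\ker(\1-S^*)=\HH^\lambda\cap\HH_C^\perp .
\end{equation}
We may subtract from $\xi$ its component in this kernel. The new $\xi$ is the solution of (b) of minimal norm, and it lies in the closure of $\ran(\1-S)$. Now
\[
 \xi(r\lambda)=(\1-rS)^{-1}(\1-S)\xi=\xi-R_r\xi,\qquad R_r=(1-r)S(\1-rS)^{-1}.
\]
Here $\|R_r\|\le1$ and $R_r(\1-S)=(1-r)S(\1-R_r)\to0$. Therefore $\|\xi(r\lambda)\|\le2\|\xi\|$ and $\xi(r\lambda)\to\xi$. This gives (a) and $D_\lambda(v)=\|\xi\|^2$. The inner product of (b) with \eqref{eq:z} yields
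\[
 \|v\|^2-\langle u,f(r\lambda)v\rangle=(1-r)\langle\xi,\xi(r\lambda)\rangle,
\]
which proves \eqref{eq:delay}. Taking norms in (b) gives $\|u\|=\|v\|$, so (c) holds too.

The implication (a)$\Rightarrow$(b) now follows from the first paragraph and uniqueness of limits. Finally, (c)$\Rightarrow$(a) follows from
\[
 2\bigl(\|v\|^2-\re\langle u,f(r\lambda)v\rangle\bigr)=\|u-f(r\lambda)v\|^2+\bigl(\|v\|^2-\|f(r\lambda)v\|^2\bigr),
\]
in which both terms on the right are non-negative.
\end{proof}

By (b), $\JJ_\lambda$ is a linear space, $D_\lambda$ is a quadratic form on it, and $v\mapsto u$ is a linear isometry. We denote this isometry by $f[\lambda]$ and call it the {\bf Julia value} of $f$. If $\JJ_\lambda$ is closed, for instance if $\dim\HH_C<\infty$, we extend $f[\lambda]$ by zero to a partial isometry of $\HH_C$. Three properties will be used repeatedly.

\begin{itemize}
\item[(A)] If $v$ and $W^*v$ both lie in $\HH_C$, then $v\in\JJ_\lambda$ and $f[\lambda]v=W^*v$. Indeed, (b) holds with $\xi=0$.
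\item[(B)] The range of $f[\lambda]$ is the Julia subspace for $W^*$. Indeed, (b) reads $W^*(v+\xi')=u+\lambda\xi'$ with $\xi'=\lambda\xi$.
\item[(C)] If $f(r)$ is symmetric for all $r\in(-1,1)$ and $\JJ_\lambda$ is closed, then $f[\lambda]$ is symmetric. Indeed, (c) is preserved by $(u,v)\mapsto(\eta u,\eta v)$, and by $(u,v)\mapsto(\sigma v,\sigma u)$ for $\sigma=\tau,\gamma$. The hypothesis on $f(r)$ holds when $W$ is symmetric and $\HH_C$ is invariant.
\end{itemize}

\section{Schur representation of $\six_\pm(W)$ without a gap}\label{sec:rep}

We call the vectors of $\ZZ_\lambda=\HH^\lambda\cap\HH_C^\perp$ {\bf dark}. They are orthogonal to every $W^n\HH_C$, so $f$ contains no information about them, and there are none if $\HH_C$ is cyclic. All other eigenvectors are recorded by the Julia value.

\begin{thm}\label{thm:main}
Let $W$ be a symmetric unitary of any type, and let $f$ be the Schur function of a closed invariant subspace $\HH_C$. Then $P$ maps $\HH^\lambda\ominus\ZZ_\lambda$ bijectively onto $\ker(f[\lambda]-\lambda)$ and intertwines the symmetries. Hence, whenever $\dim\HH^\lambda<\infty$,
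\[
 \six_\lambda(W)=\six_\lambda(f[\lambda])+\six(\ZZ_\lambda).
\]
In particular, if $\HH_C$ is finite-dimensional and cyclic, then $\dim\HH^\lambda<\infty$ and $\six_\lambda(W)=\six_\lambda(f[\lambda])$.
\end{thm}

\begin{proof}
Condition (b) of Proposition~\ref{prop:JC} can be written as $(W-\lambda)(u+\xi)=v-\lambda u$. So the map $B=(\1-\lambda f[\lambda])|_{\JJ_\lambda}$ satisfies
\begin{equation}\label{eq:B}
 \ker B=P\HH^\lambda,\qquad \ran B=\HH_C\cap\ran(W-\lambda).
\end{equation}
The kernel of $P$ on $\HH^\lambda$ is $\ZZ_\lambda$, and $P$ commutes with the symmetries.
\end{proof}

We now ask when $f[\lambda]$ is unitary and when the index is stable. Fix a dense linear subspace $\DD\subset\HH$ that is preserved by $W$, $W^*$ and the symmetries. Its vectors are called {\bf local}. Unless stated otherwise, $\DD$ is the linear span of all the spaces $W^n\HH_x$. For a walk of finite range this is the space of finitely supported vectors.

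\begin{defi}
A {\bf window} is a finite-dimensional invariant subspace $\HH_C\subset\DD$. A {\bf local perturbation} of $W$, {\bf supported} in a window $\HH_C$, is a symmetric unitary $W'$ with $W'-W=P(W'-W)P$. Put
\[
 \RR_\lambda=\DD\cap\ran(W-\lambda),\qquad
 \NN_\lambda=\bigl(\DD\cap(\HH^\lambda)^\perp\bigr)/\RR_\lambda,\qquad
 \delta_\lambda(W)=\dim\NN_\lambda .
\]
We call $\delta_\lambda(W)$ the {\bf defect}. We say that $W$ is {\bf regular} at $\lambda$ if $\dim\HH^\lambda<\infty$ and $\delta_\lambda(W)=0$. A window is {\bf large} at $\lambda$ if $\HH_C+\RR_\lambda=\DD$.
\end{defi}

Every finite subset of $\DD$ lies in a window. Local perturbations and their adjoints preserve $\DD$, and we use the same $\DD$ for them. An essential gap makes $\ran(W-\lambda)$ closed, and so implies regularity. Sect.~\ref{sec:ex} gives regular walks whose spectrum is the whole circle.

\begin{prop}\label{prop:window}
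Let $W$ be a symmetric unitary.
\begin{itemize}
\item[(i)] The codimension of $\JJ_\lambda$ in $\HH_C$ is non-decreasing in the window, with supremum $\delta_\lambda(W)$. In particular, $\delta_\lambda(W)=0$ if and only if $f[\lambda]$ is unitary for every window.
\item[(ii)] Large windows exist if and only if $\dim\HH^\lambda+\delta_\lambda(W)<\infty$. For a large window, $\ZZ_\lambda=0$ and $\codim\JJ_\lambda=\delta_\lambda(W)$.
\item[(iii)] Let $W'=VW$ be a local perturbation supported in $\HH_C$, with Schur function $f'$. Then $V=V_C\oplus\1_{\HH_C^\perp}$, $f'=fV_C^*$, and
\begin{equation}\label{eq:pert}
 f'[\lambda]=f[\lambda]V_C^*=f[\lambda]+(W'-W)^*|_{\HH_C}.
\end{equation}
Moreover $\delta_\lambda(W')=\delta_\lambda(W)$, and $\HH_C$ is large for $W'$ if and only if it is large for $W$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eq:B}, $\HH_C\ominus\ker B=\HH_C\cap(\HH^\lambda)^\perp$. So the space
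\begin{equation}\label{eq:NC}
 \NN_C=(\HH_C\ominus\ker B)/\ran B=\bigl(\HH_C\cap(\HH^\lambda)^\perp\bigr)/(\HH_C\cap\RR_\lambda)
\end{equation}
has dimension $\dim\HH_C-\dim\JJ_\lambda$. The spaces $\NN_C$ embed in $\NN_\lambda$, grow with the window, and exhaust $\NN_\lambda$.

(ii) The orthogonal projection of $\DD$ to $\HH^\lambda$ has dense range. So $\DD/\RR_\lambda$ is finite-dimensional if and only if $\HH^\lambda$ and $\NN_\lambda$ are, which is the first claim. If $\HH_C$ is large, a dark vector is orthogonal to $\HH_C+\RR_\lambda=\DD$ and hence vanishes. Also $\DD\cap(\HH^\lambda)^\perp=(\HH_C\cap(\HH^\lambda)^\perp)+\RR_\lambda$, so $\NN_C=\NN_\lambda$.

(iii) Put $X=W'-W$. Since $V^*-\1=WX^*$ vanishes on $\HH_C^\perp$, $V$ has the stated form. Applying $V$ to \eqref{eq:z} gives $f'=fV_C^*$, as in \cite[Prop.~V.2]{Schur}. Applying it to (b) gives the first equality in \eqref{eq:pert}.

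Next, $u+\xi=W^*(v+\lambda\xi)$ is equivalent to $u+X^*v+\xi=W'^*(v+\lambda\xi)$. So $W$ and $W'$ have the same Julia subspace, and the second equality holds on it. The operator $W^*X=-X^*W'$ has range in $\HH_C$, so $\ran X\subset\JJ_\lambda$ by (A). Thus $X^*$ vanishes on $\HH_C\ominus\JJ_\lambda$, and the second equality holds there too.

The defects agree by (i), since the Julia subspaces agree for every window containing $\HH_C$. The last claim holds because $\HH_C+\ran(W'-\lambda)=\HH_C+\ran(W-\lambda)$.
\end{proof}

For a regular $W$, the Julia value of a window is therefore the ordinary radial limit $f(\lambda)$, and Theorem~\ref{thm:main} becomes \eqref{eq:old}. For essentially gapped $W$, the choice $\DD=\HH$ recovers \cite[Thms.~IV.5, IV.6]{Schur}. Regularity is also necessary, in the following sense.

\begin{thm}\label{thm:sharp}
Let $W$ be a symmetric unitary of type I, II or III with $\dim\HH^\lambda<\infty$. The following are equivalent:
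\begin{itemize}
\item[(i)] $W$ is regular at $\lambda$.
\item[(ii)] For every local perturbation $W'$ there is a window such that, for all windows containing it, the limit $f'(\lambda)=\lim_{r\uparrow1}f'(r\lambda)$ exists, is unitary, and satisfies $\six_\lambda(W')=\six_\lambda(f'(\lambda))$.
\item[(iii)] $\six_\lambda$ is constant along every continuous path of local perturbations of $W$ supported in a common window.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition~\ref{prop:window}, $W'$ is regular. Apply Theorem~\ref{thm:main} to its large windows.

(ii)$\Rightarrow$(iii). Let $W_t=V_tW_0$, $t\in[0,1]$, be such a path. Choose a window that supports it and for which (ii) holds at both endpoints. Then $f_t(\lambda)=f_0(\lambda)V_{t,C}^*$ is a continuous path of finite-dimensional symmetric unitaries. Lemma~\ref{lem:fin} gives $\six_\lambda(W_0)=\six_\lambda(W_1)$.

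(iii)$\Rightarrow$(i). Suppose that $\delta_\lambda(W)>0$. We first create some local eigenvectors, and then remove a single minimal multiplet of them by an arbitrarily small perturbation.

\emph{Step 1.} Take a nonzero window $\KK$. In type III we require that $\gamma$ has both eigenvalues on $\KK$, which is possible because $\DD$ is dense and the cells have index zero. Let $g$ be the Schur function of $\KK^\perp$.

Here $T$ acts on the finite-dimensional space $\KK$, so \eqref{eq:dark} gives $\ran(\1-\lambda T)=\KK\ominus(\HH^\lambda\cap\KK)$. For $v\in\KK^\perp$, the vector $QW^*v$ lies in this space. So (b) is solvable for every $v$. The same holds for $W^*$, and by (B) and (C), $g[\lambda]$ is a symmetric unitary on $\KK^\perp$. Put
\[
 W'=\lambda\1_\KK\oplus g[\lambda]^* .
\]
By (A), $W'-W$ and its adjoint vanish on the orthogonal complement of the window $\KK+W\KK+W^*\KK$. So $W'$ is a local perturbation, and $\delta_\lambda(W')>0$.

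\emph{Step 2.} Every window is an orthogonal sum of minimal invariant subspaces. These have orthonormal bases of the following form, where $\eta e=e$ whenever $\eta$ is present with $\eta^2=\1$:
\begin{itemize}
\item $\{e\}$ in type I, and $\{e,\gamma e\}$ in type II;
\item in type III, $\{e,\eta e\}$ if $\eta^2=-\1$ and $\{e\}$ otherwise, with $\gamma e=\pm e$.
\end{itemize}
Each of them has nonzero index. Since $\delta_\lambda(W')>0$, some minimal window $\LL\perp\ker(W'-\lambda)$ is not contained in $\ran(W'-\lambda)$. By minimality,
\begin{equation}\label{eq:L}
 \LL\cap\ran(W'-\lambda)=0 .
\end{equation}
Choose a minimal $\KK_0\subset\KK$. In type III choose it so that $\gamma$ has opposite signs on $\KK_0$ and $\LL$. Note that $\KK_0\perp\LL$. Let $e$ and $e'$ be the first basis vectors of $\KK_0$ and $\LL$. Define a unitary $A:\KK_0\to\LL$ by $Ae=e'$ and, on the second basis vector if there is one, by $A\gamma e=-\gamma e'$ or $A\eta e=\eta e'$. Extend $A$ by zero to $\HH$. It commutes with $\eta$ and anticommutes with $\gamma$ and $\tau$.

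\emph{Step 3.} For real $t$ the operator $Y=t(A-A^*)$ is skew-adjoint and symmetric. Put
\[
 U_t=(\1+Y)(\1-Y^2)^{-1/2},\qquad W_t=U_tW'U_t .
\]
The $U_t$ are symmetric unitaries equal to $\1$ on $(\KK_0\oplus\LL)^\perp$. So $W_t$ is a continuous path of local perturbations with a common support, and $W_0=W'$.

Let $t\ne0$. With $\chi=(\1-Y^2)^{-1/2}\psi$, the equation $W_t\psi=\lambda\psi$ becomes $W'(\1+Y)\chi=\lambda(\1-Y)\chi$, that is,
\[
 (W'-\lambda)(\1+Y)\chi=-2\lambda t\,(A\chi-A^*\chi).
\]
The left side and $A\chi$ are orthogonal to $\KK_0$, so $A^*\chi=0$. Then $A\chi=0$ by \eqref{eq:L}. Hence $\psi=\chi\in\ker(W'-\lambda)\ominus\KK_0$. Conversely, every vector of this space is fixed by $U_t$, so it lies in $\ker(W_t-\lambda)$. Therefore
\[
 \six_\lambda(W_t)=\six_\lambda(W_0)-\six(\KK_0)\ne\six_\lambda(W_0),
\]
and (iii) fails.
\end{proof}

For $\DD=\HH$, regularity is the same as an essential gap. So the gap is exactly what stability under all finite rank deformations requires, while spatially local deformations require much less.

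In type III the lost stability can be restored by counting $\NN_\lambda$ with weight one half. The involution $\gamma$ acts on this quotient, and when $\dim\HH^\lambda+\delta_\lambda(W)<\infty$ we define the {\bf corrected index}
\begin{equation}\label{eq:hsi}
 \hsi_\lambda(W)=\six_\lambda(W)+\tfrac12\tr(\gamma|_{\NN_\lambda})\in\tfrac12\mathbb Z .
\end{equation}

\begin{thm}\label{thm:half}
In type III, for every large window and every local perturbation $W'$,
\[
 \hsi_\lambda(W)=\tfrac12\tr\gamma\bigl(\1_{\HH_C}+\lambda f[\lambda]\bigr),
 \qquad
 \hsi_\lambda(W')-\hsi_\lambda(W)=\tfrac\lambda2\tr\gamma(W'-W).
\]
In particular, $\hsi_\lambda$ is constant along the paths in Theorem~\ref{thm:sharp}(iii).
\end{thm}

\begin{proof}
Put $s=\lambda\gamma f[\lambda]$. If $v\in\JJ_\lambda$ and $u=f[\lambda]v$, then (C) gives $\gamma u\in\JJ_\lambda$ and $f[\lambda]\gamma u=\gamma v$. Thus $s$ preserves $\JJ_\lambda$, and
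\[
 Bsv=\lambda\gamma u-\gamma v=-\gamma Bv .
\]
Also $s=\gamma$ on $\ker B$, and $s=0$ on $\HH_C\ominus\JJ_\lambda$. Together with \eqref{eq:NC} and $\NN_C=\NN_\lambda$, this gives
\[
 \tr s=\tr\gamma|_{\ker B}-\tr\gamma|_{\ran B},\qquad
 \tr\gamma|_{\HH_C}=\tr\gamma|_{\ker B}+\tr\gamma|_{\ran B}+\tr\gamma|_{\NN_\lambda}.
\]
By Theorem~\ref{thm:main}, $\tr\gamma|_{\ker B}=\six_\lambda(W)$. Adding the two identities proves the first formula. The second follows from \eqref{eq:pert} in a large window supporting $W'$, because $\gamma(W'-W)^*=(W'-W)\gamma$. It shows that the half-integer $\hsi_\lambda$ is continuous along the paths in question.
\end{proof}

\section{Decoupling and gapless left/right indices}\label{sec:dec}

Now let the cells be indexed by $\mathbb Z$, and let $W$ be a symmetric {\bf local walk}: $P_yWP_x=0$ for $|x-y|>\ell$. We write $\HH_{\ge a}$ and $\HH_{<a}$ for the half-line sums of cells, and $P_{\ge a}$ and $P_{<a}$ for their projections. We assume one of the following:
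\begin{itemize}
\item[(H1)] $W$ is regular at both $1$ and $-1$. The type is arbitrary.
\item[(H2)] $W$ is of type III, $\dim\HH^{\pm1}<\infty$, and the cell dimensions are bounded.
\end{itemize}
Under (H2) the defects are automatically finite. Indeed, for an interval of cells, (A) shows that $\JJ_\lambda$ contains all but the outer $2\ell$ cells, so $\delta_\lambda(W)\le2\ell\sup_x\dim\HH_x$. Under (H1) we set $\hsi_\lambda=\six_\lambda$, in agreement with \eqref{eq:hsi}. In both cases we write $\hsi=\hsi_++\hsi_-$. Both hypotheses are preserved by local perturbations.

\begin{thm}\label{thm:LR}
Under (H1) or (H2), $W$ has a local perturbation $W_L\oplus W_R$ acting on $\HH_{<0}\oplus\HH_{\ge0}$. The indices
\[
 \siL(W)=\hsi(W_L),\qquad \siR(W)=\hsi(W_R)
\]
do not depend on its choice, are invariant under local perturbations, and add up to $\hsi(W)$. If $f$ is the Schur function of $\bigoplus_{|x|\le n}\HH_x$ with respect to $W$ itself, then for all sufficiently large $n$
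\begin{equation}\label{eq:LR}
 \siR(W)=\begin{cases}
 \dim\bigl(\HH_{\ge0}\cap\ker(\1+f[1]f[-1]^*)\bigr) \bmod 2 \text{ or } 4 & \text{in type I or II},\\[2pt]
 \frac12\tr P_{\ge0}\,\gamma\,\bigl(f[1]-f[-1]\bigr) & \text{in type III}.
 \end{cases}
\end{equation}
The same formulas with $\HH_{<0}$ and $P_{<0}$ give $\siL(W)$.
\end{thm}

\begin{proof}
\emph{Decoupling under (H1).} Let $g$ be the Schur function of $\HH_{\ge0}$. By (A), its Julia subspace at $1$ contains $\HH_{\ge\ell}$. Let $v$ lie in the window $\bigoplus_{0\le x<\ell}\HH_x$. By Proposition~\ref{prop:window}(i), there are $u$ in this window, $\xi_L\in\HH_{<0}$ and $\xi_R\in\HH_{\ge\ell}$ with
\[
 W\bigl((u+\xi_R)+\xi_L\bigr)=(v+\xi_R)+\xi_L .
\]
So $v+\xi_R$, and hence $v$, lies in the Julia subspace of $g$. That subspace is therefore all of $\HH_{\ge0}$. The same holds for $W^*$, which is also regular. By (B) and (C), $W_R=g[1]^*$ is a symmetric unitary on $\HH_{\ge0}$. By (A), $W_R$ and $W_R^*$ agree with $W$ and $W^*$ on $\HH_{\ge\ell}$. The construction of $W_L$ is the same.

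\emph{Decoupling under (H2).} The operator $\tilde\gamma=W\gamma$ is a self-adjoint involution. Put $G=P_{<0}\tilde\gamma P_{<0}+P_{\ge0}\tilde\gamma P_{\ge0}$, and let $G'$ be the sign of $G$, taken to be $+1$ on $\ker G$. If $\psi\in\HH_{<-\ell}\oplus\HH_{\ge\ell}$, then $G\psi=\tilde\gamma\psi$ has the norm of $\psi$. As $G$ is a self-adjoint contraction, $G^2\psi=\psi$, and so $G'\psi=\tilde\gamma\psi$. Since $G'$ commutes with $\eta$ when $\eta$ is present, $G'\gamma$ is a decoupled local perturbation.

\emph{The formulas.} Let $W'=W_L\oplus W_R$ be any decoupled local perturbation. Take $n$ such that the window supports $W'$ and is large at $\pm1$. Its two halves are then large for $W_L$ and $W_R$, and $f'=f_L\oplus f_R$.

In type III, Theorem~\ref{thm:half} gives $\hsi(W_R)=\frac12\tr\gamma(f_R[1]-f_R[-1])$. In types I and II, Theorem~\ref{thm:main} and \eqref{eq:pair} give $\hsi(W_R)=\dim\ker(\1+f_R[1]f_R[-1]^*)$. The analogous identities hold for $W_L$ and for $W$. By \eqref{eq:pert},
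\[
 f'[1]-f'[-1]=f[1]-f[-1],\qquad f'[1]f'[-1]^*=f[1]f[-1]^* .
\]
This proves \eqref{eq:LR} and the sum rule. The right side of \eqref{eq:LR} does not involve $W'$, so the indices do not depend on it. Finally, $W'$ is also a decoupling of every local perturbation of $W$.
\end{proof}

For essentially gapped local walks these are the left and right indices of \cite{long,Schur}. The bulk-edge correspondence now follows without a gap.

\begin{cor}\label{cor:be}
Let $W_1$ and $W_2$ both satisfy (H1), or both satisfy (H2). Let $W$ be a symmetric local walk that equals $W_1$ far to the left and $W_2$ far to the right. Then $\hsi(W)=\siL(W_1)+\siR(W_2)$. Under (H1), $W$ is regular, and it has an eigenvalue $1$ or $-1$ whenever this sum is nonzero. Under (H2),
\[
 \dim\HH^{+1}+\dim\HH^{-1}\ge\bigl|\siL(W_1)+\siR(W_2)\bigr|-\tfrac12\bigl(\delta_1(W)+\delta_{-1}(W)\bigr).
\]
\end{cor}

\begin{proof}
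$W$ is a local perturbation of $(W_1)_L\oplus(W_2)_R$, which satisfies the same hypothesis as $W_1$ and $W_2$. Apply Theorem~\ref{thm:LR} and \eqref{eq:hsi}.
\end{proof}

\section{Completeness of the Julia values}\label{sec:complete}

A unitary with a cyclic subspace $\HH_C$ is determined by $f$ up to unitary equivalence. So the question whether there are further invariants can be asked of Schur functions.

Fix a finite-dimensional space $\HH_C$ carrying the symmetries, of any type and any index. Let $\mathfrak S$ be the set of Schur functions on $\HH_C$ such that $f(r)$ is symmetric for $r\in(-1,1)$. Let $\mathfrak S^\circ$ be the subset of {\bf non-degenerate} ones, for which every finite lower triangular block Toeplitz matrix of Taylor coefficients has norm less than $1$. Both sets are convex. Let $\mathfrak P$ be the space of symmetric partial isometries of $\HH_C$.

The {\bf delay topology} on $\mathfrak S$ is the coarsest refinement of the locally uniform topology in which the numbers $\dim\JJ_{\pm1}$ and $\tr D_{\pm1}$ are continuous. The traces are taken on $\JJ_{\pm1}$. This topology is metrizable.

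A norm continuous path of essentially gapped unitaries without dark vectors gives a continuous path in $\mathfrak S$. Indeed, $\1-\lambda T$ is then Fredholm, hence invertible by \eqref{eq:dark}, and $D_\lambda(v)=\|(\1-\lambda T)^{-1}QW^*v\|^2$ for all $v\in\HH_C$.

\begin{thm}\label{thm:complete}
In the delay topology, the map $\Phi(f)=(f[1],f[-1])$ is a homotopy equivalence $\mathfrak S\to\mathfrak P\times\mathfrak P$. So is its restriction to $\mathfrak S^\circ$.
\end{thm}

\begin{proof}
\emph{Continuity.} Let $f_n\to f$, and let $U$ be a limit point of the $f_n[\lambda]$. It is a partial isometry whose rank is the dimension of the Julia subspace of $f$. A unit vector $v$ in its initial space is, along a subsequence, a limit of unit vectors $v_n$ in the Julia subspaces of the $f_n$. By \eqref{eq:delay},
\[
 \bigl|1-\langle f_n[\lambda]v_n,f_n(r\lambda)v_n\rangle\bigr|\le c\,(1-r),
\]
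with $c$ independent of $n$ because the traces of the delays converge. In the limit we obtain Proposition~\ref{prop:JC}(c) for $f$, $v$ and $u=Uv$. Comparing ranks gives $U=f[\lambda]$.

\emph{A section.} For $U_\pm\in\mathfrak P$ put
\[
 \Psi(U_+,U_-)(z)=\Bigl(\frac{1+z}2\Bigr)^4U_++\Bigl(\frac{1-z}2\Bigr)^4U_- .
\]
At $z=e^{2i\theta}$ its norm is at most $\cos^4\theta+\sin^4\theta$, which is less than $1$ unless $z=\pm1$. Multiplication by this function therefore strictly decreases the $L^2$ norm of every nonzero vector polynomial. So it lies in $\mathfrak S^\circ$. By Proposition~\ref{prop:JC}, its Julia values are $U_\pm$, with $D_{\pm1}(v)=2\|v\|^2$ on the initial spaces. Thus $\Psi$ is continuous and $\Phi\Psi$ is the identity.

\emph{A homotopy.} Put $f_t=(1-t)f+t\,\Psi\Phi(f)$ for $t\in[0,1]$. Let $v$ lie in the Julia subspace $\JJ_\lambda$ of $f$. Condition (c) and the limit in \eqref{eq:delay} are affine in the Schur function. So $v$ lies in the Julia subspace of $f_t$, with the same image and with delay $(1-t)D_\lambda(v)+2t\|v\|^2$. If instead $v\notin\JJ_\lambda$ and $t>0$, then
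\[
 \limsup_{r\uparrow1}\|f_t(r\lambda)v\|\le(1-t)\|v\|+t\|f[\lambda]v\|<\|v\|,
\]
so $v$ has infinite delay for $f_t$. Hence $\Phi(f_t)=\Phi(f)$, and the delay of $f_t$ has trace $(1-t)\tr D_\lambda+2t\dim\JJ_\lambda$. Therefore $(f,t)\mapsto f_t$ is a continuous homotopy from the identity to $\Psi\Phi$. It preserves $\mathfrak S^\circ$.
\end{proof}

\section{Classification of all split-step walks}\label{sec:ss}

Let $\HH=\ell^2(\mathbb Z,\mathbb C^d)$, where the cell $\HH_x$ consists of the components $2x$ and $2x+1$. Let $\alpha_n$, $n\in\mathbb Z$, be Hermitian $d\times d$ matrices with $\|\alpha_n\|<1$. We consider the type III walks
\begin{equation}\label{eq:ss}
 W=\tilde\gamma\gamma,\quad
 \gamma=\bigoplus_x\Theta(\alpha_{2x+1}),\quad
 \tilde\gamma=\bigoplus_x\Theta(\alpha_{2x}),\quad
 \Theta(\alpha)=\begin{pmatrix}\alpha&\sqrt{\1-\alpha^2}\\ \sqrt{\1-\alpha^2}&-\alpha\end{pmatrix},
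\end{equation}
where $\Theta(\alpha_n)$ acts on the components $n-1$ and $n$. For $d=1$ these are the split-step walks of \cite[Thm.~VI.1]{Schur}. For general $d$, every walk of \cite[Prop.~VI.2]{Schur} takes this form after a change of basis in each component, chosen successively to remove the polar factors of the off-diagonal blocks.

Put $h_n=\operatorname{artanh}\alpha_n$. For $\epsilon=\pm1$ consider the recursion
\begin{equation}\label{eq:rec}
 y_n=\exp(-\epsilon\lambda^{n+1}h_n)\,y_{n-1},\qquad y_n\in\mathbb C^d .
\end{equation}
First-order recursions of this kind are the usual description of chiral edge states \cite{GS,MST}. Let $m_L^\epsilon(\lambda)$ and $m_R^\epsilon(\lambda)$ be the dimensions of the spaces of solutions that are square summable at $-\infty$ and at $+\infty$. For $e\in\{L,R\}$ put
\[
 \nu_e(\lambda)=\tfrac12\bigl(m_e^+(\lambda)-m_e^-(\lambda)\bigr).
\]
We give the set of walks \eqref{eq:ss} the coarsest topology in which each $\alpha_n$ is continuous and the two half-line Schur functions $f_L,f_R$ of \eqref{eq:split} are continuous in the delay topology.

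\begin{thm}\label{thm:ss}
\begin{itemize}
\item[(i)] Every walk \eqref{eq:ss} satisfies (H2), and
\begin{gather*}
 \delta_\lambda(W)=\sum_{e=L,R}\bigl(d-m_e^+(\lambda)-m_e^-(\lambda)\bigr),\qquad
 \hsi_\lambda(W)=\nu_L(\lambda)+\nu_R(\lambda),\\
 \siL(W)=\nu_L(1)+\nu_L(-1),\qquad \siR(W)=\nu_R(1)+\nu_R(-1).
\end{gather*}
\item[(ii)] Two walks are joined by a continuous path of walks \eqref{eq:ss} if and only if their eight numbers $m_e^\epsilon(\lambda)$ agree. All non-negative values with $m_e^+(\lambda)+m_e^-(\lambda)\le d$ occur. So there are $\binom{d+2}{2}^4$ path components, and $(d+1)^4$ of them consist of the walks that are regular at $\pm1$. Each component is homotopy equivalent to a product of four flag manifolds $U(d)/(U(m^+)\times U(m^-)\times U(d-m^+-m^-))$.
\item[(iii)] The regular walks realize exactly $(d+1)^4-d^4$ triples $(\siL,\siR,\six_-)$. Each triple is realized by an essentially gapped walk.
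\end{itemize}
\end{thm}

For $d=1$, part (iii) gives the $15$ phases of \cite[Thm.~VI.1]{Schur}. Part (ii) gives $81$ contractible classes, of which $16$ are regular. It also shows that the two families with indices $(0,0,0)$ in that theorem cannot be joined by a norm continuous path of essentially gapped split-step walks. The rest of this section proves Theorem~\ref{thm:ss}.

\subsection{The Schur function of a cell}

We use the matrix Schur algorithm and the matrix version of Geronimus' theorem \cite{DFK,DPS}, in the following special case. For each sequence $(\beta_n)_{n\ge0}$ of Hermitian matrices with $\|\beta_n\|<1$, there are unique Schur functions $g_n$ with
\begin{equation}\label{eq:algo}
 g_n=\beta_n+z\sqrt{\1-\beta_n^2}\;g_{n+1}(\1+z\beta_ng_{n+1})^{-1}\sqrt{\1-\beta_n^2}.
\end{equation}
The map $(\beta_n)\mapsto g_0$ is a homeomorphism, from the product topology to the locally uniform one, onto the non-degenerate Schur functions that are Hermitian on $(-1,1)$. Moreover, $g_0$ is the Schur function of the first component for the block CMV matrix
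\[
 [\Theta(\beta_0)\oplus\Theta(\beta_2)\oplus\cdots]\,[\1_d\oplus\Theta(\beta_1)\oplus\Theta(\beta_3)\oplus\cdots].
\]

As in \cite{Schur}, replace the block $\gamma_0=\Theta(\alpha_1)$ of $\gamma$ by the identity. This splits $W$ into two such matrices. By \eqref{eq:z}, the Schur function of $\HH_0$ with respect to $W$ is
\begin{equation}\label{eq:split}
 f=\gamma_0(f_L\oplus f_R),
\end{equation}
where $f_R$ has parameters $(\alpha_2,\alpha_3,\dots)$ and $f_L$ has parameters $(-\alpha_0,-\alpha_{-1},\dots)$. By (C), applied with the identity as chiral symmetry, $f_L[\lambda]$ and $f_R[\lambda]$ are Hermitian partial isometries.

\begin{lem}\label{lem:mult}
The eigenvalue $\epsilon\lambda$ of $f_e[\lambda]$ has multiplicity $m_e^\epsilon(\lambda)$.
\end{lem}

\begin{proof}
Take $e=R$ and work on the components $n\ge1$; the other case is the same. By Proposition~\ref{prop:JC}(b), $f_R[\lambda]v=\epsilon\lambda v$ holds if and only if $\tilde\gamma(\epsilon\lambda v+\gamma\xi)=v+\lambda\xi$ for some $\xi\in\HH_{\ge1}$. With $\chi=v+\lambda\xi$ and $\Gamma=\epsilon\1_d\oplus\gamma|_{\HH_{\ge1}}$, this reads $\Gamma\chi=\lambda\tilde\gamma\chi$.

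The solutions of this equation form a $\Gamma$-invariant space, and $\frac12(\1+\epsilon\Gamma)\chi$ has the same first component as $\chi$. So the condition is that $v=\chi_1$ for a square summable $\chi$ with
\[
 \Gamma\chi=\epsilon\chi,\qquad \tilde\gamma\chi=\epsilon\lambda\chi .
\]
The eigenvectors of $\Theta(\alpha_n)$ with eigenvalue $\kappa=\pm1$ are the vectors $(a,\kappa e^{-\kappa h_n}a)$. Up to a sign in each component, the two equations therefore say that $\chi$ solves \eqref{eq:rec} for $n\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ss}}

(i) The span of the spaces $W^n\HH_0$ is preserved by $\gamma$ and $\tilde\gamma$. The off-diagonal blocks of $\Theta(\alpha_n)$ are invertible, so by induction this span contains every component, and it equals $\DD$. Since $W^n-\lambda^n$ maps $\DD$ into $\RR_\lambda$, the window $\HH_0$ is large. This gives (H2). The formula for $\delta_\lambda$ follows from Proposition~\ref{prop:window}(ii), \eqref{eq:split} and Lemma~\ref{lem:mult}.

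The lemma also gives $\frac\lambda2\tr f_e[\lambda]=\nu_e(\lambda)$. As $\tr\gamma_0=0$, Theorem~\ref{thm:half} yields the formula for $\hsi_\lambda$.

To decouple $W$ symmetrically, replace the block $\Theta(\alpha_0)$ of $\tilde\gamma$ by the identity. By the same argument, $\HH_0$ is large for $W_R$, and its Schur function is $\gamma_0(\1_d\oplus f_R)$. So $\hsi_\lambda(W_R)=\lambda d/2+\nu_R(\lambda)$. Summing over $\lambda$ gives $\siR(W)$, and the sum rule gives $\siL(W)$.

(ii) The map $W\mapsto(\alpha_1,f_L,f_R)$ is a homeomorphism onto the product of a convex set and two copies of $\mathfrak S^\circ$. Here $\mathfrak S^\circ$ refers to $\mathbb C^d$ with the identity as chiral symmetry. By Theorem~\ref{thm:complete}, the four Julia values $f_e[\lambda]$ define a homotopy equivalence onto $\mathfrak P^4$. The components of the space $\mathfrak P$ of Hermitian partial isometries are the stated flag manifolds. There are $\binom{d+2}2$ of them, and $d+1$ consist of unitaries. Lemma~\ref{lem:mult} identifies their labels.

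(iii) For a regular walk, $\nu_e(\lambda)=m_e^+(\lambda)-d/2$, and the vector
\[
 \bigl(m_L^+(1),\,m_L^+(-1),\,m_R^+(1),\,m_R^+(-1)\bigr)
\]
ranges over the cube $\{0,\dots,d\}^4$. By (i), two vectors give the same triple if and only if they differ by a multiple of $w=(1,-1,-1,1)$. Each class contains exactly one point $m$ with $m+w$ outside the cube, and there are $(d+1)^4-d^4$ such points. For $d=1$, all $16$ vectors occur among the essentially gapped crossovers of \cite[Thm.~VI.1]{Schur}. Direct sums of $d$ of these realize the whole cube. \qed

\section{Further examples}\label{sec:ex}

\subsection{A unitary radial limit with the wrong index}\label{ss:counter}

Take $d=1$, with $h_n=-1$ for $n\le1$ and $h_n=1/(4n)$ for $n\ge2$. At $\lambda=1$ we have $m_L^+=1$. The solutions of \eqref{eq:rec} behave like $n^{\mp1/4}$ at $+\infty$, so $m_R^\pm=0$. Thus $f[1]=\gamma_0(1\oplus0)$. This matrix does not have the eigenvalue $1$, so $\six_+(W)=0$ by Theorem~\ref{thm:main}.

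On the other hand, \eqref{eq:algo} reads $g_n=(\beta_n+zg_{n+1})/(1+\beta_nzg_{n+1})$. The parameters of $f_R$ are non-negative. So all its iterates are non-negative on $(0,1)$, as one sees by truncating the parameter sequence. Monotonicity of the recursion then gives
\[
 \liminf_{r\uparrow1}f_R(r)\ge\tanh(h_2+\dots+h_N)\quad\text{for every }N .
\]
Hence $f_R(r)\to1$. The radial limit $f(1)=\gamma_0$ exists and is unitary, but $\six_+(f(1))=1$, so \eqref{eq:old} fails. Here $\delta_1(W)=1$ and $\hsi_+(W)=\frac12$.

\subsection{Ergodic coins}

Let the pairs $(h_{2x},h_{2x+1})$ form a stationary ergodic sequence with $\mathbb E(\|h_0\|+\|h_1\|)<\infty$. Let $k_+(\lambda)$, $k_-(\lambda)$ and $k_0(\lambda)$ count the positive, negative and zero Lyapunov exponents of $M_x=e^{-h_{2x+1}}e^{-\lambda h_{2x}}$. When $k_0=0$, the index formula below is the analogue for walks of the formula of Graf and Shapiro \cite{GS}.

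\begin{thm}\label{thm:erg}
Almost surely, $m_R^\pm(\lambda)=k_\mp(\lambda)$ and $m_L^\pm(\lambda)=k_\pm(\lambda)$. Hence
\[
 \delta_\lambda(W)=2k_0(\lambda),\qquad
 \siR(W)=-\siL(W)=\tfrac12\sum_{\lambda=\pm1}\bigl(k_-(\lambda)-k_+(\lambda)\bigr).
\]
In particular, $W$ is almost surely regular at $\lambda$ if and only if no Lyapunov exponent vanishes.
\end{thm}

\begin{proof}
The recursion \eqref{eq:rec} takes $y_{2x-1}$ to $y_{2x+1}$ by $M_x$ if $\epsilon=1$, and by $(M_x^*)^{-1}$ if $\epsilon=-1$. The second sequence has the opposite exponents. By Oseledets' theorem \cite{Arnold}, the asserted numbers are the dimensions of the spaces of exponentially decaying solutions. The even components cause no difficulty, because $\|h_n\|=o(|n|)$ almost surely.

It remains to show that a solution that is square summable at $+\infty$ decays exponentially; the other end is the same. Put $t_x(y)=\sum_{j\ge x}\|y_{2j+1}\|^2$. Let $q_x$ be the minimum of $\|y_{2x+1}\|^2/t_x(y)$ over such solutions $y\ne0$, with $q_x=1$ if there are none. The solution space is finite-dimensional, so $0<q_x\le1$. The sequence $(q_x)$ is stationary and ergodic, and $t_{x+1}\le e^{-q_x}t_x$. Since $\mathbb Eq_0>0$, Birkhoff's theorem gives exponential decay.
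\end{proof}

For $d=1$ this gives $\nu_R(\lambda)=\frac12\sgn\mathbb E(h_1+\lambda h_0)$, with $\sgn0=0$; compare the scattering approach of \cite{RA}. For example, let the $h_n$ be independent, uniform on $[-1,3]$ for odd $n$ and on $[-1,1]$ for even $n$. Almost surely there are arbitrarily long stretches with arbitrarily small $\alpha_n$, so the spectrum is the whole circle. Nevertheless $W$ is regular and $\siR(W)=1$. Any local symmetric crossover with this walk on the right, and the walk with parameters $-h_n$ on the left, has $\dim\HH^{+1}+\dim\HH^{-1}\ge2$.

\subsection{Critical walks and the Witten index}

Let $d=1$. Suppose that $\alpha_{2x+1}\to p_\pm$ and $\alpha_{2x}\to a_\pm$ summably as $x\to\pm\infty$, with limits in $(-1,1)$. Then \eqref{eq:rec} gives $\nu_R(\lambda)=\frac12\sgn(p_++\lambda a_+)$ and $\nu_L(\lambda)=-\frac12\sgn(p_-+\lambda a_-)$. Therefore
\[
 \hsi(W)=\tfrac12\sum_{\lambda=\pm1}\bigl(\sgn(p_++\lambda a_+)-\sgn(p_-+\lambda a_-)\bigr).
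\]
This is the value of the Witten index found in \cite{Witten}. So $\hsi$ extends that index from these walks to all walks satisfying (H2), with no trace class condition.

The authors of \cite{Witten} ask whether half-integer values indicate resonances. For the walks considered here they do. If $\hsi(W)\notin\mathbb Z$, then for some $\lambda$ exactly one of $p_++\lambda a_+$ and $p_-+\lambda a_-$ vanishes. Choose $\epsilon$ so that the solution of \eqref{eq:rec} decays at the other end. It gives a bounded solution of $W\psi=\lambda\psi$ that is not square summable.

\subsection{Other symmetry types and lattices}

Let $W$ be a random symmetric unitary of any type on any lattice. Suppose that for some $s\in(0,1)$ and every $y$,
\[
 \sup_{0<r<1}\sum_x\mathbb E\|P_x(W-r\lambda)^{-1}P_y\|^s<\infty .
\]
This is a weak form of the fractional moment bound of \cite{AM}, required at the single point $\lambda$. By Fatou's lemma, almost surely $(W-r\lambda)^{-1}P_y$ stays bounded along a sequence $r\uparrow1$. Weak limits then give $\HH_y\subset\ran(W-\lambda)$ for all $y$. So $W$ is almost surely regular at $\lambda$. By Theorem~\ref{thm:sharp}, the original formula \eqref{eq:old} holds at $\lambda$ for every local perturbation of $W$, in all sufficiently large windows.

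\end{document}
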